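\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the stability theorem]{A short proof of the stability theorem for hypersurfaces with constant $r$-th anisotropic mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
He and Li proved that a closed immersed hypersurface in $\R^{n+1}$ with constant anisotropic mean curvature $H^F_{r+1}$, $0\le r\le n-1$, is stable exactly when it is a Wulff shape. We give a short, self-contained proof of both implications. All the functionals in the problem are values of one symmetric multilinear form, so the variations we need follow from the product rule. No Newton operator or Jacobi operator is used.
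\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge1$ and a smooth function $F\colon S^n\to(0,\infty)$ such that $A_F=D^2F+F1$ is everywhere positive definite, $D^2F$ being the Hessian on the unit sphere. The map $\phi(x)=F(x)x+(\grad_{S^n}F)_x$ satisfies
\begin{equation}\label{phi}
\langle\phi(x),x\rangle=F(x),\qquad \dif\phi_x=A_F\colon x^\perp\to x^\perp .
\end{equation}
It is a diffeomorphism onto a smooth convex hypersurface $W_F$, the \emph{Wulff shape}, whose outer unit normal at $\phi(x)$ is $x$.

By a closed hypersurface we mean a smooth immersion $X\colon M\to\R^{n+1}$ of a closed, connected, oriented $n$-manifold. We take the \emph{outer} unit normal $\nu$, so that $\dif\nu$ is positive definite at some point, for instance at one farthest from the origin. Put
\[
N=\phi\circ\nu,\qquad S_F=\dif N=A_F\circ\dif\nu .
\]
The endomorphism $S_F$ of the tangent space $\nu^\perp$ is similar to the symmetric operator $A_F^{1/2}\circ\dif\nu\circ A_F^{1/2}$. Hence it is diagonalizable, its eigenvalues $\lambda_1,\dots,\lambda_n$ are real, and at some point they are all positive. The anisotropic mean curvatures $H^F_k=\sigma_k/\binom nk$ are defined by $\det(I+tS_F)=\sum_{k=0}^n\sigma_kt^k$.

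For $0\le r\le n-1$ consider
\[
\mathscr A_{r,F}=\int_MF(\nu)\sigma_r\,\dif A,\qquad
V=\frac1{n+1}\int_M\langle X,\nu\rangle\,\dif A .
\]
The critical points of $\mathscr A_{r,F}$ under variations preserving $V$ are the hypersurfaces with constant $H^F_{r+1}$. Such a hypersurface is \emph{stable} if $\mathscr A_{r,F}''(0)\ge0$ for every smooth variation $X_t$ of $X$ that preserves $V$.

Barbosa and do Carmo \cite{BdC} classified the stable hypersurfaces for $F\equiv1$ and $r=0$. Their result was extended in two directions, by Alencar, do Carmo and Rosenberg and by Palmer (see also Winklmann \cite{Wi}).

\begin{theorem}[\cite{AdR}]
For $F\equiv1$ and any $r$, the stable closed hypersurfaces are the round spheres.
\end{theorem}

\begin{theorem}[\cite{Pa}]
For $r=0$ and any $F$, the stable closed hypersurfaces are the homothetic copies of $W_F$.
\end{theorem}

Our purpose is to give a simpler proof of the common generalization, due to He and Li.

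\begin{theorem}[\cite{HL}]\label{main}
Let $0\le r\le n-1$, and assume that $H^F_{r+1}$ is constant on the closed hypersurface $X\colon M\to\R^{n+1}$. Then $X$ is stable if and only if it parametrizes $p+\rho W_F$ for some $p\in\R^{n+1}$ and $\rho>0$.
\end{theorem}

\begin{remark}
The paper \cite{HL} uses the inner normal. Replacing $F(x)$ by $F(-x)$ converts one convention into the other: $S_F$ and $\mathscr A_{r,F}$ are unchanged, $V$ changes sign, and $W_F$ undergoes the homothety of ratio $-1$. ``Parametrizes'' means ``is a diffeomorphism onto''. For $n\ge2$ this is equivalent to $X(M)=p+\rho W_F$, because $S^n$ is simply connected. For $n=1$ it excludes multiple coverings, which are unstable (Remark \ref{cover}).
\end{remark}

The proof in \cite{HL} develops anisotropic Newton operators, computes the variation of $\sigma_r$ and the Jacobi operator, and applies the latter to a test function. It also quotes G{\aa}rding's theory, Minkowski formulas and a rigidity lemma from earlier work, and Palmer's theorem. Roth's extension \cite{Ro} to linear combinations of the $H^F_k$ builds on the same formulas; see also \cite{SLV}. None of these tools is assumed here. Apart from calculus, we quote only Newton's inequalities and the solvability of the Neumann problem for the Laplacian.

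We write $V$ and the $\mathscr A_{r,F}$, up to constant factors, as terms of one sequence $a_0,\dots,a_{n+1}$ of mixed volumes of $X$ and $N$. Two observations then prove the theorem. At the Wulff shape, $a_k''(0)$ is quadratic in $k$ and vanishes at both ends of the sequence, so one value of $k$ decides its sign. Along the family $X+tN$ we have $a_k'=(n+1-k)a_{k+1}$, and this exhibits the instability of every other critical point.

The closest earlier argument is Wente's proof \cite{We} of the Barbosa--do Carmo theorem by rescaled parallel hypersurfaces. Palmer \cite{Pa} and Koiso \cite{Ko} used its anisotropic version for $r=0$. We use the same variation for all $r$; its normal speed is proportional to the test function of \cite{HL}. That the second variations at $W_F$ are proportional to one another was derived in \cite{HL} from the Jacobi operator. The multilinear form below is Minkowski's mixed volume, written with vector-valued forms in the manner of Chern \cite{Ch}. The lemmas of Section \ref{prelim} are all known, and are proved so that the argument is complete.

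\section{Preliminaries}\label{prelim}

From now on we write $H_k$ for $H_k^F$ and set $H_{n+1}=0$. For arbitrary smooth maps $Z_i=(z_{i,0},\dots,z_{i,n})\colon M\to\R^{n+1}$, $0\le i\le n$, define
\[
[Z_0,\dots,Z_n]=\frac1{n!}\sum_{\pi}\sgn\pi\int_M z_{0,\pi(0)}\,\dif z_{1,\pi(1)}\wedge\dots\wedge\dif z_{n,\pi(n)},
\]
where $\pi$ runs over the permutations of $\{0,\dots,n\}$. Inside a bracket, $Z^k$ stands for $k$ copies of $Z$. We orient $M$ so that $\det(\nu,\partial_1X,\dots,\partial_nX)>0$ in positive coordinates.

\begin{lemma}\label{key}
The bracket is multilinear and symmetric. For every smooth map $Y\colon M\to\R^{n+1}$ and $0\le k\le n$,
\begin{equation}\label{formula}
[Y,N^k,X^{n-k}]=\int_M\langle Y,\nu\rangle H_k\,\dif A .
\end{equation}
\end{lemma}

\begin{proof}
Multilinearity is clear. Exchanging two arguments produces two changes of sign. One comes from $\sgn\pi$. The other comes from the wedge product or, for the pair $Z_0,Z_1$, from integration by parts. So the bracket is symmetric.

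In positive coordinates $u$, the integrand of $[Y,Z^n]$ is $\det(Y,\partial_1Z,\dots,\partial_nZ)\,\dif u$. For $Z=X+tN$ we have $\partial_iZ=(I+tS_F)\partial_iX$, and therefore
\[
[Y,(X+tN)^n]=\int_M\langle Y,\nu\rangle\det(I+tS_F)\,\dif A .
\]
Compare the coefficients of $t^k$.
\end{proof}

Define
\[
a_k=a_k(X)=[N^k,X^{n+1-k}]\quad(0\le k\le n+1),\qquad a_{n+2}=0 .
\]
Taking $Y=X$ and $Y=N$ in \eqref{formula} gives, for $0\le k\le n$,
\begin{equation}\label{ak}
a_k=\int_M\langle X,\nu\rangle H_k\,\dif A,\qquad a_{k+1}=\int_MF(\nu)H_k\,\dif A .
\end{equation}
These identities contain the Minkowski formulas of \cite{HL0}. They show that
\[
a_0=(n+1)V,\qquad \tbinom nr\,a_{r+1}=\mathscr A_{r,F}.
\]
Since $N$ is unchanged by dilations, $a_k(\rho X)=\rho^{n+1-k}a_k(X)$ for $\rho>0$. In particular, stability is invariant under dilations, as it is under translations.

Newton's inequalities \cite[Theorems 51 and 144]{HLP} state that $H_{k-1}H_{k+1}\le H_k^2$ for $1\le k\le n-1$ and any real $\lambda_1,\dots,\lambda_n$. They have the following standard consequence (compare \cite{BC}).

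\begin{lemma}\label{newton}
If $H_{r+1}\equiv1$, then $H_k\ge1$ for $0\le k\le r+1$, and $H_{r+2}\le1$.
\end{lemma}

\begin{proof}
The set $U$ on which $H_0,\dots,H_{r+1}$ are all positive is open and nonempty. On $U$ the sequence $\log H_0,\dots,\log H_{r+1}$ is concave and vanishes at both ends, so $H_k\ge1$ there. Hence $U$ is also closed, and $U=M$. Finally $H_rH_{r+2}\le1$ and $H_r\ge1$ give $H_{r+2}\le1$.
\end{proof}

The last lemma is Wulff's inequality. The proof is Cabr\'e's, whose anisotropic form was noticed by McCann; see \cite{CRS}. Let $K$ be the open convex set bounded by $W_F$.

\begin{lemma}\label{wulff}
If $\Omega\subset\R^{n+1}$ is a bounded, connected, smooth domain with $|\Omega|=|K|$, then $\int_{\partial\Omega}F(\nu)\,\dif A\ge\int_{W_F}F(\nu)\,\dif A$.
\end{lemma}

\begin{proof}
Put $b=|\Omega|^{-1}\int_{\partial\Omega}F(\nu)\,\dif A$. This is the compatibility condition for the Neumann problem $\Delta u=b$ in $\Omega$, $\partial_\nu u=F(\nu)$ on $\partial\Omega$, which therefore has a solution $u\in C^\infty(\overline\Omega)$.

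Let $q\in K$. By \eqref{phi} and convexity, $\langle q,x\rangle<F(x)$ for all $x\in S^n$. Thus $u-\langle q,\cdot\rangle$ has positive outer normal derivative, and attains its minimum inside $\Omega$. It follows that $K\subset\nabla u(\Gamma)$, where $\Gamma=\{\nabla^2u\ge0\}\subset\Omega$. The area formula and the arithmetic--geometric mean inequality give
\[
|K|\le\int_\Gamma\det\nabla^2u\le\Bigl(\frac b{n+1}\Bigr)^{n+1}|\Omega| .
\]
So $b|\Omega|\ge(n+1)|K|$. By \eqref{phi} and the divergence theorem, $(n+1)|K|=\int_{W_F}F(\nu)\,\dif A$.
\end{proof}

\section{First and second variation formulas}

Let $X_t$ be a variation of $X$, with normal $\nu_t$ and $N_t=\phi\circ\nu_t$, and write $a_k(t)=a_k(X_t)$. By \eqref{phi}, $N_t'$ is orthogonal to $\nu_t$. When we differentiate $a_k(t)$ by the product rule, the terms containing $N_t'$ therefore vanish by \eqref{formula}, and
\begin{equation}\label{first}
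a_k'(t)=(n+1-k)\int_M\langle X_t',\nu_t\rangle H_k\,\dif A\qquad(0\le k\le n+1).
\end{equation}
The cases $k=0$ and $k=r+1$ identify the critical points. The case $k=n+1$ says that $a_{n+1}(t)$ is constant.

\begin{proposition}\label{atwulff}
Suppose that $X$ parametrizes $W_F$ and that $X_t$ preserves $V$. Then there is a constant $c$ such that
\[
a_k''(0)=c\,k(n+1-k)\qquad(0\le k\le n+1).
\]
\end{proposition}

\begin{proof}
Here $X_0=N_0$, so $X_t=N_t+tE_t$ with $E_t$ smooth. By multilinearity,
\[
a_k(t)=\sum_{j=0}^{n+1}\binom{n+1-k}{j}\,t^j\,[E_t^j,N_t^{n+1-j}].
\]
The brackets do not depend on $k$, and only the terms with $j\le2$ contribute to $a_k''(0)$. Thus $a_k''(0)$ is a polynomial in $k$ of degree at most two. It vanishes at $k=0$ and $k=n+1$, because $a_0(t)$ and $a_{n+1}(t)$ are constant.
\end{proof}

\begin{proposition}\label{parallel}
Suppose that $H_{r+1}\equiv1$. Then $a_0\ge a_1>0$, and $X$ has a variation $\widetilde X_t$ preserving $V$ for which $f(t)=a_{r+1}(\widetilde X_t)$ satisfies
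\begin{equation}\label{second}
\frac{f''(0)}{n-r}=(n-r-1)a_{r+3}-na_2+(r+1)\frac{a_1^2}{a_0}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{ak} and $H_{r+1}\equiv1$,
\begin{equation}\label{shift}
a_{r+1}=a_0,\qquad a_{r+2}=a_1 .
\end{equation}
Since $H_r\ge1$ by Lemma \ref{newton}, \eqref{ak} also gives $a_0=a_{r+1}\ge a_1>0$.

For small $t$, $X_t=X+tN$ is an immersion with the same normal $\nu$. So $N_t=N$, and multilinearity gives $a_k'(t)=(n+1-k)a_{k+1}(t)$. The variation $\widetilde X_t=(a_0(0)/a_0(t))^{1/(n+1)}X_t$ preserves $V$, and $f(t)$ is a constant multiple of $a_{r+1}(t)\,a_0(t)^{-(n-r)/(n+1)}$. Hence
\[
\frac{f'(t)}{(n-r)f(t)}=\frac{a_{r+2}(t)}{a_{r+1}(t)}-\frac{a_1(t)}{a_0(t)},
\]
which vanishes at $t=0$ by \eqref{shift}. Differentiating once more at $t=0$,
\[
\frac{f''(0)}{(n-r)f(0)}=(n-r-1)\frac{a_{r+3}}{a_{r+1}}-(n-r)\frac{a_{r+2}^2}{a_{r+1}^2}-n\frac{a_2}{a_0}+(n+1)\frac{a_1^2}{a_0^2}.
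\]
Now use \eqref{shift} and $f(0)=a_0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first show that the Wulff shape is stable. After a translation and a dilation, $X$ parametrizes $W_F$. Let $X_t$ preserve $V$. For small $t$, $X_t$ is an embedding and bounds a domain of volume $|K|$. By Lemma \ref{wulff}, $a_1(t)=\int_MF(\nu_t)\,\dif A$ has a local minimum at $t=0$. Thus $c\ge0$ in Proposition \ref{atwulff}, and
\[
\mathscr A_{r,F}''(0)=\tbinom nr\,c\,(r+1)(n-r)\ge0 .
\]

Conversely, let $X$ be stable. The constant $H_{r+1}$ is positive, since all $\lambda_i$ are positive at some point. After a dilation, $H_{r+1}\equiv1$. Stability, \eqref{second} and $a_1^2/a_0\le a_1$ give
\begin{align*}
0&\le(n-r-1)a_{r+3}-na_2+(r+1)a_1\\
&=-\int_MF(\nu)\bigl\{n(H_1-1)+(n-r-1)(1-H_{r+2})\bigr\}\,\dif A .
\end{align*}
Both terms in braces are nonnegative by Lemma \ref{newton}, so both vanish identically. In particular $H_1\equiv1$.

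If $n\ge2$, we also have $H_2\ge1$. For $r\ge1$ this is part of Lemma \ref{newton}, and for $r=0$ it follows from the vanishing of the second term. Then
\[
\sum_{i<j}(\lambda_i-\lambda_j)^2=n^2(n-1)(H_1^2-H_2)\le0 .
\]
So in every dimension all $\lambda_i$ equal $1$. As $S_F$ is diagonalizable, $S_F=I$, that is, $\dif N=\dif X$. Hence $X=p+\phi\circ\nu$ for a constant vector $p$. The immersion $X$ is thus a covering of $p+W_F$, and $X(M)=p+W_F$. The covering has one sheet: for $n\ge2$ because $W_F$ is simply connected, and for $n=1$ by the remark below. \qed

\begin{remark}\label{cover}
For $n=1$ and $m\ge2$, the $m$-fold covering of $W_F$ is unstable. Write it as $X=\phi\circ\nu$, with $\nu=(\cos\theta,\sin\theta)$ and $\theta\in\R/2\pi m\mathbb Z$. Put $w=\cos(\theta/m)$ and $Y=w\nu+w_\theta\nu_\theta$, so that $Y_\theta=(1-m^{-2})w\nu_\theta$. Then
\[
[Y,Y]=(1-m^{-2})\int w^2\,\dif\theta>0,\qquad [X,Y]=(1-m^{-2})\int F(\nu)w\,\dif\theta=0,
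\]
the last because $F(\nu)$ is $2\pi$-periodic. For small $t$ the curve $X+tY$ has normal $\nu$, so $a_1(t)=[X,X]$ and $a_0(t)=[X,X]+t^2[Y,Y]$. After rescaling to keep $V$ fixed, $a_1$ has second derivative $-[Y,Y]<0$ at $t=0$.
\end{remark}

\begin{remark}
Connectedness of $M$ is no restriction. Each component of a stable hypersurface is stable, hence a Wulff shape, and all components have the same size because they have the same $H_{r+1}$. If there were two, dilating them by $(1\pm t)^{1/(n+1)}$ would preserve $V$. Their contribution to $\mathscr A_{r,F}$ would be a positive multiple of $(1+t)^\alpha+(1-t)^\alpha$ with $\alpha=\frac{n-r}{n+1}\in(0,1)$, whose second derivative is negative.
\end{remark}

\end{document}
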